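\documentclass[10pt,leqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\oone}{{\omega_1}}
\newcommand{\oca}{\mathrm{OCA}}
\newcommand{\ma}{\mathrm{MA}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\p}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\add}{\operatorname{add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
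\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Hausdorff's condition and indestructible gaps]{On Hausdorff's condition when all gaps are indestructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschorn showed that uncountably many random reals add an indestructible $(\oone,\oone)$ gap that is not Hausdorff. From the same hypothesis we obtain an indestructible gap that is not even oriented, and we keep it non-Hausdorff in a ccc extension where every gap is indestructible. We then show that the Open Coloring Axiom is consistent with a non-Hausdorff gap and a non-Hausdorff tower, answering a question of Borodulin-Nadzieja and Chodounsk\'y. Together with $\p>\aleph_1$, on the other hand, this axiom implies that all gaps and towers are Hausdorff.
\end{abstract}

\maketitle

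\section{Introduction}

A \emph{tower} is a sequence $(a_\alpha:\alpha<\oone)$ of subsets of $\N$, or of another countable set, such that $a_\alpha\setminus a_\beta$ is finite and $a_\beta\setminus a_\alpha$ is infinite whenever $\alpha<\beta$. Two towers form a \emph{pregap} $(a_\alpha,b_\alpha:\alpha<\oone)$ if
\[
a_\alpha\cap b_\alpha=\emptyset\quad\text{for all }\alpha.
\]
A set $c$ \emph{interpolates} the pregap if $a_\alpha\subseteq^*c$ and $b_\alpha\cap c$ is finite for all $\alpha$. A \emph{gap} is a pregap that no set interpolates. Thus all towers and gaps in this paper have length $\oone$. Two gaps are \emph{equivalent} if they generate the same pair of ideals modulo finite sets.

A gap is \emph{indestructible} if it remains a gap in every forcing extension preserving $\oone$. This is a partition property. Give $\{\alpha,\beta\}\in[\oone]^2$ the color $0$ if $(a_\alpha\cap b_\beta)\cup(a_\beta\cap b_\alpha)$ is empty, and the color $1$ otherwise.

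\begin{lem}[Kunen, Woodin]\label{l:KW}
A pregap is a gap iff it has no uncountable $0$-homogeneous set. It is an indestructible gap iff it has an uncountable $1$-homogeneous set.
\end{lem}
\begin{proof}
See \cite{Sch}.
\end{proof}

The gap built by Hausdorff \cite{Ha} is indestructible for a stronger reason. We use the terminology of Borodulin-Nadzieja and Chodounsk\'y \cite{BC}.

\begin{defn}
A gap is \emph{Hausdorff} if there is an uncountable $X\subseteq\oone$ such that
\begin{equation}\label{e:H}
\{\alpha\in X\cap\beta:a_\alpha\cap b_\beta\subseteq k\}\text{ is finite}\quad\text{for all $\beta\in X$ and $k\in\N$}.
\end{equation}
It is \emph{left-oriented} if there is an uncountable $X\subseteq\oone$ such that
\begin{equation}\label{e:O}
a_\alpha\cap b_\beta\ne\emptyset\quad\text{for all $\alpha<\beta$ in $X$},
\end{equation}
and \emph{right-oriented} if $(b_\alpha,a_\alpha:\alpha<\oone)$ is left-oriented. A tower $(a_\alpha:\alpha<\oone)$ is \emph{Hausdorff} if some uncountable $X$ satisfies \eqref{e:H} with $a_\alpha\setminus a_\beta$ in place of $a_\alpha\cap b_\beta$.
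\end{defn}

These properties of gaps are invariant under equivalence, and
\[
\text{Hausdorff}\ \Longrightarrow\ \text{left-oriented}\ \Longrightarrow\ \text{indestructible};
\]
see \cite[\S2]{BC}. In particular a gap is Hausdorff iff it is equivalent to one satisfying Hausdorff's original condition, which is \eqref{e:H} with $X=\oone$. The first tower of a Hausdorff gap is clearly Hausdorff.

Scheepers \cite{Sch} asked whether every indestructible gap is Hausdorff. Hirschorn \cite{Hi} proved that every nonseparable measurable algebra adds a counterexample with positive probability. His gap is built to satisfy
\begin{equation}\label{e:T}
a_\alpha\cap b_\beta\ne\emptyset\quad\text{for all }\alpha\ne\beta,
\end{equation}
so it has both orientations. (We refer to the arXiv text of \cite{Hi}; the introduction of \cite{BC} describes the example differently.) Further consistent counterexamples are given in \cite{BC}, many of them from Cohen reals, including an indestructible gap with neither orientation. We begin by strengthening Hirschorn's theorem.

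\begin{thm}\label{t:A}
Every nonseparable measurable algebra adds, with positive probability, an indestructible gap that is neither left-oriented nor right-oriented.
\end{thm}

Such a gap stays non-Hausdorff after any forcing with property K (\S\ref{s:harmless}). By contrast, a gap satisfying \eqref{e:T} can be made Hausdorff by a $\sigma$-centered poset (Lemma~\ref{l:centered}). The corollary drawn in \cite{Hi} improves in the same way.

\begin{cor}
If Lebesgue measure extends to a measure on all sets of reals, then there is an indestructible gap with neither orientation.
\end{cor}
\begin{proof}
Let $\mu$ be such an extension, restricted to $[0,1]$. By Ulam's theorem a union of $\aleph_1$ many $\mu$-null sets is null, and by a theorem of Gitik and Shelah \cite{GS} the measure algebra of $\mu$ is nonseparable. By Maharam's theorem \cite{Fr}, some set $\varOmega$ of positive measure carries, for the normalized measure, independent uniformly distributed random variables $r_\gamma:\varOmega\to2^\N$ $(\gamma<\oone)$.

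By \S\ref{s:not} and Lemma~\ref{l:regular} below, they define an indestructible gap at almost every $z\in\varOmega$. Let $Y$ be the set of $z$ at which this gap is left-oriented, with witness $X_z$. By Lemma~\ref{l:key}, all but countably many of the sets $\{z\in Y:\alpha\in X_z\}$ are null. Each $X_z$ is uncountable, so the null ones cover $Y$. Hence $Y$ is null. The other orientation is treated in the same way.
\end{proof}

Random extensions also contain destructible gaps \cite{Hi2}. On the other hand, $\ma_{\aleph_1}$ and the P-ideal dichotomy, two standard ways of making all gaps indestructible, both make all gaps Hausdorff (see \cite{AT}). So one may still ask whether the two properties coincide once every gap is indestructible. The natural test case is Todor\v cevi\'c's Open Coloring Axiom $\oca$ \cite{To}, which implies that all gaps are indestructible. The following is left open in \cite{BC}; for towers see \S4 there.

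\begin{question}
If all gaps are indestructible, are they all Hausdorff\textup? Does $\oca$ imply that all gaps, or all towers, are Hausdorff\textup?
\end{question}

All the answers are negative. For the first, the gap of Theorem~\ref{t:A} already suffices.

\begin{thm}\label{t:B}
Let $(A,B)$ be an indestructible gap that is not left-oriented, and let $\kappa=\kappa^{\aleph_1}$ be regular. There is a ccc extension in which $2^{\aleph_0}=\kappa$, $\ma_{\aleph_1}$ holds for posets with property~\textup K, every gap is indestructible, and $(A,B)$ is still not left-oriented.
\end{thm}

Under $\oca$ every gap has both orientations (Lemma~\ref{l:oca}), so a different construction is needed there. It gives our main result.

\begin{thm}\label{t:C}
It is consistent relative to $\zfc$ that $\oca$ holds, $\add(\mathcal N)=2^{\aleph_0}=\aleph_2$, and there is a gap neither of whose towers is Hausdorff. Moreover, for this gap no uncountable $X$ satisfies \eqref{e:H} even with $(a_\alpha\cap b_\beta)\cup(a_\beta\cap b_\alpha)$ in place of $a_\alpha\cap b_\beta$.
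\end{thm}

In this model all cardinals of Cicho\'n's diagram are $\aleph_2$. The pseudointersection number $\p$ cannot be raised with them.

\begin{thm}\label{t:D}
Assume $\p>\aleph_1$. Then every gap with both orientations is Hausdorff. If $\oca$ holds as well, then every gap and every tower is Hausdorff.
\end{thm}

\begin{remark}
In the last assertion, $\oca$ cannot be weakened to the indestructibility of all gaps, by Theorem~\ref{t:B}. Nor can $\p$ be replaced with $\add(\mathcal N)$ or $\mathfrak b$, by Theorem~\ref{t:C}. This differs from the P-ideal dichotomy, under which $\mathfrak b>\aleph_1$ makes all towers Hausdorff \cite[\S4]{BC}. Nonseparability is needed in Theorem~\ref{t:A}: as noted in \cite{Hi}, all gaps are Hausdorff after adding one random real to a model of $\ma_{\aleph_1}$.
\end{remark}

We use the following standard fact without comment. Given conditions $p_\xi$ $(\xi<\oone)$ in a ccc poset, some condition forces that $p_\xi$ is in the generic filter for uncountably many $\xi$.

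\section{Random construction}

\subsection{Notation}\label{s:not}

Fix finite sets $F_i(\beta)\subseteq\beta+1$, for $i\in\N$ and $\beta<\oone$, such that
\begin{gather}
\beta\in F_i(\beta)\subseteq F_{i+1}(\beta)\quad\text{and}\quad|F_i(\beta)|\le i+1,\label{e:F1}\\
\text{if $\alpha<\beta$, then $F_i(\alpha)\subseteq F_i(\beta)$ for all but finitely many $i$}.\label{e:F2}
\end{gather}
They are obtained by recursion on $\beta$, maintaining also $|F_i(\beta)|/i\to0$. Put $F_i(0)=\{0\}$. For $\beta>0$ write $\beta=\{\alpha_n:n\in\N\}$, and choose $0<i_1<i_2<\cdots$ with $\sum_{n<k}|F_i(\alpha_n)|\le i/k$ for all $i\ge i_k$. Put $F_i(\beta)=\{\beta\}$ for $i<i_1$, and $F_i(\beta)=\{\beta\}\cup\bigcup_{n<k}F_i(\alpha_n)$ for $i_k\le i<i_{k+1}$.

Next choose integers $0=\ell_0<\ell_1<\cdots$ growing so fast that the numbers
\[
\varepsilon_i=(i+1)^22^{-\ell_i}\quad\text{and}\quad\theta_i=2^{-(i+1)(\ell_i+i)}
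\]
satisfy $\varepsilon_{i+1}\le\theta_i^2/8$. Since $\theta_{i+1}\le\theta_i/2$, we have
\begin{equation}\label{e:tail}
\sum_{j>i}\varepsilon_j\le\theta_i^2/4.
\end{equation}

The gap will live on $2^{<\N}$, which we cut into the finite blocks $T_i=\{\sigma:\ell_i\le|\sigma|<\ell_{i+1}\}$. Given $r_\gamma\in2^\N$ $(\gamma<\oone)$, define
\begin{gather*}
c^e_\beta=\bigcup_{i\in\N}\{\sigma\in T_i:\sigma\cat e\subseteq r_\gamma\text{ for some }\gamma\in F_i(\beta)\}\qquad(e=0,1),\\
a_\beta=c^0_\beta\setminus c^1_\beta,\qquad b_\beta=c^1_\beta\setminus c^0_\beta.
\end{gather*}
Thus we assemble two towers from the standard perfect Luzin gap on the binary tree. Luzin gaps are turned into $(\oone,\oone)$ gaps under $\mathfrak b>\aleph_1$ in \cite{KP}.

Let $E_i(\beta)$ be the statement that the sequences $r_\gamma\res\ell_i$ $(\gamma\in F_i(\beta))$ are distinct. Call $(r_\gamma:\gamma<\oone)$ \emph{regular} if, for every $\beta$, the real $r_\beta$ is not eventually constant and $E_i(\beta)$ holds for all but finitely many $i$. If the $r_\gamma$ are independent and uniformly distributed, then $E_i(\beta)$ fails with probability at most $\varepsilon_i$. So by the Borel--Cantelli lemma, regularity is the conjunction of $\aleph_1$ events of probability one.

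\begin{lem}\label{l:regular}
If $(r_\gamma:\gamma<\oone)$ is regular, then $(a_\alpha,b_\alpha:\alpha<\oone)$ is an indestructible gap.
\end{lem}
\begin{proof}
When $E_i(\beta)$ holds, $c^0_\beta\cap c^1_\beta$ misses $T_i$. Hence $a_\beta=^*c^0_\beta$ and $b_\beta=^*c^1_\beta$. Let $\alpha<\beta$. By \eqref{e:F2}, $c^e_\alpha\subseteq^*c^e_\beta$. For all large $i$, $E_i(\beta)$ holds and $F_i(\alpha)\subseteq F_i(\beta)\setminus\{\beta\}$. Therefore $r_\alpha\ne r_\beta$, and only finitely many initial segments of $r_\beta$ lie in $c^e_\alpha$. Infinitely many of them lie in $c^e_\beta$. So we have a pregap.

Choose an uncountable $X$ and an integer $k$ such that, for $\beta\in X$, the sequence $r_\beta\res k$ is constant and $c^0_\beta\cap c^1_\beta\subseteq2^{<k}$. For $\alpha\ne\beta$ in $X$, the longest common initial segment of $r_\alpha$ and $r_\beta$ has length at least $k$. It therefore lies in $a_\alpha\cap b_\beta$ or in $a_\beta\cap b_\alpha$. Now apply Lemma~\ref{l:KW}.
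\end{proof}

\subsection{Measure theoretic estimate}

As in \cite{Hi}, there is a uniform small bound on the probability that $a_\alpha\cap b_\beta$ has a point far out. The additional work is to show that, with a larger probability, it has no early point either.

\begin{lem}\label{l:key}
Let $r_\gamma$ $(\gamma<\oone)$ be independent uniformly distributed $2^\N$-valued random variables on a probability space $(\varOmega,\mu)$. Let $I\subseteq\oone$ be uncountable, and let $x_\alpha$ $(\alpha\in I)$ be events of positive measure. Then there are $\alpha<\beta$ in $I$ with
\[
\mu\bigl(x_\alpha\cap x_\beta\cap[a_\alpha\cap b_\beta=\emptyset]\bigr)>0.
\]
The same holds with $a$ and $b$ exchanged.
\end{lem}
\begin{proof}
Flipping all digits of all the $r_\gamma$ exchanges $a$ and $b$, so it is enough to prove the first assertion. Shrinking $I$, assume that $\mu(x_\alpha)\ge2\delta>0$ for all $\alpha\in I$. Fix $i$ with $\varepsilon_i\le\delta$ and $2^i\delta\ge2(i+1)$. Shrinking the events, we may then assume that $E_i(\alpha)$ holds on $x_\alpha$ and that $\mu(x_\alpha)\ge\delta$.

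By the $\Delta$-system lemma there are $\alpha_0<\alpha_1<\cdots$ in $I$, a finite set $R$, and injections $\gamma_k:n\to\oone\setminus R$ with pairwise disjoint ranges, such that $F_i(\alpha_k)=R\cup\ran\gamma_k$. By \eqref{e:F1}, $1\le n\le i+1$. We may assume that for each $j\le i$ the sets $F_j(\alpha_k)\cap R$ and $\gamma_k^{-1}[F_j(\alpha_k)]$ do not depend on $k$.

Let $W$ be the set of $n$-tuples of binary words of length $\ell_i+i$, and put $\theta=1/|W|\ge\theta_i$. The random variables
\[
w_k=\bigl(r_{\gamma_k(m)}\res(\ell_i+i):m<n\bigr)\qquad(k\in\N)
\]
are independent and uniformly distributed on $W$. Read the last $i$ digits of a word as an integer in base $2$, most significant digit first. Call $v,v'\in W$ equivalent if corresponding words have the same first $\ell_i$ digits, and the integer vector of $v$ minus that of $v'$ has the form $(t,\dots,t)$. Write $v\succ v'$ if moreover $t>0$. Each class is linearly ordered by $\succ$, and its least member has a word ending in $i$ zeros. So there are at most $n2^{-i}/\theta$ classes.

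For $k<l$ put $y_{kl}=x_{\alpha_k}\cap x_{\alpha_l}\cap[w_k\succ w_l]$. We claim that
\begin{equation}\label{e:early}
a_{\alpha_k}\cap b_{\alpha_l}\cap(T_0\cup\dots\cup T_i)=\emptyset\quad\text{on }y_{kl}.
\end{equation}
For $j<i$, the traces of $a_\alpha$ and $b_\alpha$ on $T_j$ are determined by $\{r_\gamma\res\ell_i:\gamma\in F_j(\alpha)\}$. On $y_{kl}$ this set is the same for $\alpha_k$ and $\alpha_l$, so there is no point in $T_j$. Suppose $\sigma\in a_{\alpha_k}\cap b_{\alpha_l}\cap T_i$. Then $\sigma\cat0\subseteq r_\gamma$ and $\sigma\cat1\subseteq r_{\gamma'}$ for some $\gamma\in F_i(\alpha_k)$ and $\gamma'\in F_i(\alpha_l)$. Thus $\gamma\ne\gamma'$ and $r_\gamma\res\ell_i=r_{\gamma'}\res\ell_i$. By $E_i(\alpha_k)$ we have $\gamma'\notin R$, say $\gamma'=\gamma_l(m)$, and by $E_i(\alpha_k)$ again $\gamma=\gamma_k(m)$. But $r_\gamma$ is lexicographically below $r_{\gamma'}$, contrary to $w_k\succ w_l$. This proves \eqref{e:early}.

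If $a_\alpha\cap b_\beta$ meets $T_j$, then $r_\gamma\res\ell_j=r_{\gamma'}\res\ell_j$ for some distinct $\gamma\in F_j(\alpha)$ and $\gamma'\in F_j(\beta)$. This has probability at most $\varepsilon_j$. In view of \eqref{e:tail} and \eqref{e:early}, it remains to find $k<l$ with $\mu(y_{kl})>\theta^2/4$.

Passing to a subsequence, assume that for each $v\in W$ the indicators of $x_{\alpha_k}\cap[w_k=v]$ converge weakly in $L^2(\mu)$, say to $f_v$. By independence, the indicators of $[w_k=v]$ converge weakly to the constant $\theta$. Hence $0\le f_v\le\theta$ almost everywhere. Since $\sum_v\int f_v\ge\delta$, there is a class $C$ for which $g=\sum_{v\in C}f_v$ satisfies $\int g\ge\delta\theta2^i/n\ge2\theta$. Therefore
\begin{align*}
2\lim_k\lim_l\mu(y_{kl})=2\sum_{v\succ v'}\int f_vf_{v'}
&\ge\int\Bigl(g^2-\sum_{v\in C}f_v^2\Bigr)\\
&\ge\Bigl(\int g\Bigr)^2-\theta\int g\ge2\theta^2,
\end{align*}
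which gives the required $k<l$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}

By Maharam's theorem, a nonseparable measurable algebra has a principal ideal isomorphic to the measure algebra $\R$ of $\{0,1\}^\lambda$ for some uncountable $\lambda$. Let $r_\gamma$ $(\gamma<\oone)$ be the projections to disjoint countably infinite sets of coordinates. At the generic point they form a regular sequence, and by Lemma~\ref{l:regular} they define an indestructible gap.

Suppose that $x\in\R^+$ forces that $\dot X$ is uncountable and satisfies \eqref{e:O}. Then $x_\alpha=x\cdot\|\alpha\in\dot X\|$ is nonzero for uncountably many $\alpha$, while $x_\alpha\cdot x_\beta\cdot\|\dot a_\alpha\cap\dot b_\beta=\emptyset\|=0$ for all $\alpha<\beta$. This contradicts Lemma~\ref{l:key}. The second assertion of that lemma excludes the other orientation.\qed

\section{Making all gaps indestructible}

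\subsection{Harmless posets}\label{s:harmless}

Fix an indestructible gap $(A,B)=(a_\alpha,b_\alpha:\alpha<\oone)$ that is not left-oriented. We shall force Martin's Axiom for the posets that preserve this situation. This is a familiar strategy; see \cite{LT} for an iteration preserving a destructible gap.

\begin{defn}
A poset is \emph{harmless} if, for all conditions $p_\xi$ $(\xi<\oone)$ and every strictly increasing sequence $(\alpha_\xi:\xi<\oone)$ in $\oone$, there are $\xi<\eta$ such that $p_\xi$ is compatible with $p_\eta$ and $a_{\alpha_\xi}\cap b_{\alpha_\eta}=\emptyset$.
\end{defn}

A poset is harmless iff it has the ccc and forces that $(A,B)$ is not left-oriented. Indeed, an uncountable antichain violates the definition, and so do conditions $p_\xi$ forcing $\alpha_\xi$ into a set satisfying \eqref{e:O}. Conversely, given a violation in a ccc poset, some condition forces that $\{\alpha_\xi:p_\xi\in\dot\G\}$ is uncountable, and this set satisfies \eqref{e:O}. Clearly every poset with property K is harmless.

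Finite support iterations of harmless posets are harmless. The successor step follows from the characterization just given. At a limit $\lambda$, thin out the conditions so that their supports form a $\Delta$-system, with root contained in some $\zeta<\lambda$, and apply the induction hypothesis to their restrictions to $\zeta$.

\begin{lem}\label{l:compare}
Let $I$ be uncountable, and suppose that $x_\xi\cap y_\xi=\emptyset$, $x_\xi\subseteq^*x'_\xi$ and $y_\xi\subseteq^*y'_\xi$ for $\xi\in I$, all these sets being subsets of $\N$. There is an uncountable $J\subseteq I$ such that $x_\xi\cap y_\eta\subseteq x'_\xi\cap y'_\eta$ for all $\xi,\eta\in J$.
\end{lem}
\begin{proof}
Choose $J$ and $k$ so that on $J$ both inclusions hold above $k$, and $x_\xi\cap k$ and $y_\xi\cap k$ are constant.
\end{proof}

Making another gap indestructible may orient $(A,B)$. In that case we can interpolate it instead.

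\begin{lem}\label{l:dich}
Let $(c_\alpha,d_\alpha:\alpha<\oone)$ be a pregap. For $e=0,1$ let $\Q_e$ be the poset of its finite $e$-homogeneous sets, ordered by reverse inclusion. Then $\Q_0$ or $\Q_1$ is harmless.
\end{lem}
\begin{proof}
Suppose that $(p^e_\xi,\alpha^e_\xi:\xi<\oone)$ shows that $\Q_e$ is not harmless, for $e=0,1$. Every uncountable subsequence then shows the same.

Thin out the sequence for $e=1$ so that the sets $p^1_\xi$ form a $\Delta$-system with root $R$, where $p^1_\xi\setminus R=\{\gamma_\xi(0)<\dots<\gamma_\xi(n-1)\}$. We have $n\ge1$, since otherwise $\{\alpha^1_\xi:\xi<\oone\}$ satisfies \eqref{e:O}. We may assume that $\gamma_\xi(0)$ is strictly increasing in $\xi$, and that for a fixed $k$ and all $\xi$ and $m$:
\begin{enumerate}[(i)]
\item the color of each pair from $p^1_\xi$ is witnessed by an integer below $k$;
\item $c_{\gamma_\xi(m)}\cap k$ and $d_{\gamma_\xi(m)}\cap k$ depend only on $m$;
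\item $c_{\gamma_\xi(0)}\setminus k\subseteq c_{\gamma_\xi(m)}$ and $d_{\gamma_\xi(0)}\setminus k\subseteq d_{\gamma_\xi(m)}$.
\end{enumerate}
It follows that
\begin{equation}\label{e:compat}
\text{if $\{\gamma_\xi(0),\gamma_\eta(0)\}$ has color $1$, then $p^1_\xi$ and $p^1_\eta$ are compatible.}
\end{equation}
Indeed, for $m\ne m'$ the pair $\{\gamma_\xi(m),\gamma_\eta(m')\}$ has color $1$ by (i) and (ii). A witness for $\{\gamma_\xi(0),\gamma_\eta(0)\}$ is at least $k$ by (ii), so by (iii) it serves for every $\{\gamma_\xi(m),\gamma_\eta(m)\}$.

Passing to a further subsequence for $e=1$ and reindexing it, we may assume that $p^0_\xi\subseteq\gamma_\xi(0)$ for all $\xi$. The sets $x_\xi=\bigcup_{\gamma\in p^0_\xi}c_\gamma$ and $y_\xi=\bigcup_{\gamma\in p^0_\xi}d_\gamma$ are disjoint. Choose a strictly increasing sequence of ordinals $\beta_\xi\ge\max(\alpha^0_\xi,\alpha^1_\xi)$. Three applications of Lemma~\ref{l:compare} give an uncountable $J$ such that, for $\xi,\eta\in J$ and $e=0,1$,
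\[
x_\xi\cap y_\eta\subseteq c_{\gamma_\xi(0)}\cap d_{\gamma_\eta(0)}\quad\text{and}\quad a_{\alpha^e_\xi}\cap b_{\alpha^e_\eta}\subseteq a_{\beta_\xi}\cap b_{\beta_\eta}.
\]
Let $\xi<\eta$ be in $J$. If $p^0_\xi$ and $p^0_\eta$ are incompatible, then $x_\xi\cap y_\eta$ or $x_\eta\cap y_\xi$ is nonempty, so $p^1_\xi$ and $p^1_\eta$ are compatible by \eqref{e:compat}. Hence $a_{\alpha^e_\xi}\cap b_{\alpha^e_\eta}\ne\emptyset$ for at least one $e$. Thus $\{\beta_\xi:\xi\in J\}$ satisfies \eqref{e:O}, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:B}}

Iterate with finite supports for $\kappa$ steps. By the usual bookkeeping, consider every partial order on a subset of $\oone$ at cofinally many stages, and force with it whenever it is harmless at that stage. The iteration is harmless, and it forces $2^{\aleph_0}=\kappa$. A poset that is harmless in the final model is harmless in every intermediate model containing it, and an elementary submodel of a harmless poset is harmless. So $\ma_{\aleph_1}$ holds in the final model for all harmless posets, including those with property K.

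Consider any gap in the final model, and let $\Q_e$ be harmless as in Lemma~\ref{l:dich}. It has the ccc and contains all singletons, so some condition forces the union of the generic filter to be uncountable. Applying $\ma_{\aleph_1}$ below this condition gives an uncountable $e$-homogeneous set. By Lemma~\ref{l:KW}, $e=1$ and the gap is indestructible.\qed

\section{Construction with open colorings}

The gap of Theorem~\ref{t:C} is added last, by a Souslin tree, to a model where $\oca$ already holds. The use of a Souslin tree to add a tower while retaining $\oca$ comes from Farah \cite{Fa}. Our task is to find a property of the tree that prevents \eqref{e:H} and survives the forcing of $\oca$.

\subsection{Notation}

An \emph{open graph} is an open, symmetric and irreflexive set $H\subseteq2^\N\times2^\N$. A set is \emph{countably chromatic} if it is covered by countably many $H$-independent sets. The axiom $\oca$ says that, for every open graph, each $X\subseteq2^\N$ is countably chromatic or contains an uncountable clique. Note that the closure of an independent set is independent.

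The principle $\diamondsuit^*$ provides countable families $\A_\delta$ $(\delta<\oone)$ such that, for each $Z\subseteq\oone$, we have $Z\cap\delta\in\A_\delta$ for club many $\delta$. By coding it applies to subsets of $\oone\times\N$ or $\oone\times\oone$ as well. A \emph{submodel} is a countable elementary submodel of $H_\chi$, for a sufficiently large regular $\chi$.

Our trees have height $\oone$ and countable levels, and every node has extensions on all higher levels. Distinct nodes of limit height may have the same predecessors. We write $t\res\alpha$ for the node of height $\alpha$ below or equal to $t$.

A \emph{labelled tree} is a tree $S$ with partial functions $f_s$ $(s\in S)$ from $\N$ to $\{0,1,2\}$, each with coinfinite domain, such that $f_s\subseteq^*f_t$ for $s<t$ and conditions (S1) and (S2) below hold. We write
\[
a_s=f_s^{-1}(0),\qquad b_s=f_s^{-1}(1),\qquad o_s=\N\setminus\dom f_s.
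\]
\begin{enumerate}
\item[(S1)] Each $s$ has two immediate successors. For some partition of $o_s$ into infinite sets $x,y,z$, their labels extend $f_s$ by the value $j$ on $x$ and $1-j$ on $y$, for $j=0$ and $j=1$ respectively.
\item[(S2)] For each $u$ of limit height and each $j<3$ there is a node $u^j$, with the same predecessors as $u$, whose label agrees with $f_u$ on $a_u\cup b_u$ and is constantly $j$ on $o_u$.
\end{enumerate}
For comparable $s$ and $t$, let $\rho(s,t)$ be the least $k$ such that $f_s$ and $f_t$ agree at every $i\ge k$ where both are defined. For $\delta\le\hgt(t)$ put
\[
D_\delta(t)=\{s<t\res\delta:\rho(s,t\res\delta)\le\rho(t,t\res\delta)\}.
\]
It will be important that this set is determined by a node of height $\delta$ and an integer.

\subsection{Reflecting trees}

\begin{defn}
A limit ordinal $\delta<\oone$ \emph{reflects} $Z\subseteq S$ if $Z\cap D_\delta(t)\ne\emptyset$ for every $t\in Z$ with $\hgt(t)\ge\delta$. A labelled tree is \emph{reflecting} if each of its subsets is reflected by club many $\delta$.
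\end{defn}

If $S$ is reflecting and belongs, with its labels, to a submodel $M$, then $M\cap\oone$ reflects every subset of $S$ that lies in $M$.

\begin{lem}\label{l:generic}
A reflecting tree $S$ is Souslin. If $(s_\alpha:\alpha<\oone)$ is a generic branch, then $(a_\alpha,b_\alpha)=(a_{s_\alpha},b_{s_\alpha})$ defines a gap with the properties stated in Theorem~\textup{\ref{t:C}}.
\end{lem}
\begin{proof}
An uncountable $Z\subseteq S$ has a member above a level that reflects it, so $Z$ is not an antichain. As every node splits, $S$ is Souslin. In particular it adds no reals. By (S1) the branch gives a pregap. It is a gap, because no ground model set interpolates the labels of both immediate successors of a node.

Let $r\in S$ force that $\dot X\subseteq\oone$ is uncountable. For $\xi<\oone$ and $m\in\N$, let $Z_{\xi m}$ be the set of all $t$ for which there is $\alpha$ with
\[
\xi\le\alpha\le\hgt(t),\qquad t\Vdash\alpha\in\dot X,\qquad f_{t\res\alpha}\res[m,\infty)\subseteq f_t.
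\]
Choose $\delta>\hgt(r)$ reflecting all $Z_{\xi m}$ with $\xi<\delta$, and then choose $t\ge r$ and $m$ with $t\in Z_{\delta m}$. Put $u=t\res\delta$ and $k=\max(m,\rho(t,u))$. For each $\xi<\delta$ we have $t\in Z_{\xi m}$, so some $s<u$ in $Z_{\xi m}$ has $\rho(s,u)\le k$. The corresponding $\alpha$ satisfies $\rho(u\res\alpha,u)\le k$. Hence
\[
Y=\{\alpha<\delta:\rho(u\res\alpha,u)\le k\text{ and some $s<u$ forces }\alpha\in\dot X\}
\]
is infinite. Each $u^j$ from (S2) extends $r$, and forces that $Y\subseteq\dot X$ and
\begin{equation}\label{e:bound}
\bigcup_{\alpha\in Y}\dot a_\alpha\subseteq a_u\cup o_u\cup k,\qquad\bigcup_{\alpha\in Y}\dot b_\alpha\subseteq b_u\cup o_u\cup k.
\end{equation}
Let $\beta\ge\delta$. By (S2) and \eqref{e:bound}, the nodes $u^0$, $u^1$ and $u^2$ force, respectively, that
\[
\bigcup_{\alpha\in Y}\dot a_\alpha\setminus\dot a_\beta,\qquad\bigcup_{\alpha\in Y}\dot b_\alpha\setminus\dot b_\beta,\qquad\bigcup_{\alpha\in Y}\bigl((\dot a_\alpha\cap\dot b_\beta)\cup(\dot a_\beta\cap\dot b_\alpha)\bigr)
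\]
is finite. Since $\dot X$ has members above $\delta$, the node $r$ cannot force that $\dot X$ satisfies any one of the three versions of \eqref{e:H} in Theorem~\ref{t:C}.
\end{proof}

\begin{lem}\label{l:tree}
$\diamondsuit^*$ implies that there is a reflecting tree.
\end{lem}
\begin{proof}
We place level $\alpha$ inside $\{\alpha\}\times\N$, and let the families $\A_\delta$ guess subsets of $\oone\times\N$. The root has the empty label, and successor levels are given by (S1).

Let $\delta$ be a limit, and let $S_{<\delta}$ be the part already built. Order $S_{<\delta}\times\N^{<\N}$ by letting $(s',\sigma')$ extend $(s,\sigma)$ if
\[
s'\ge s,\quad\sigma'\supseteq\sigma,\quad f_s\res[|\sigma|,|\sigma'|)\subseteq\sigma',\quad f_s\res[|\sigma'|,\infty)\subseteq f_{s'}.
\]
This relation is transitive. For $\tau\in3^{<\N}$ let $\pi_\tau$ be the partial map from $\N$ to $\{0,1,2\}$ that fixes $0$, $1$ and $2$ and satisfies
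\[
\pi_\tau(3+n)=\begin{cases}\tau(n)&\text{if }n<|\tau|,\\ \text{undefined}&\text{if }n=|\tau|,\\ 2&\text{if }n>|\tau|.\end{cases}
\]
Call $(s,\sigma)$ \emph{good} for $(Z,\tau,k)$ if $s\in Z$, and $f_s$ agrees with $\pi_\tau\circ\sigma$ at every $i\ge k$ where both are defined. Each of the following countably many requirements on $(s,\sigma)$ defines a dense set:
\begin{enumerate}[(i)]
\item $\hgt(s)\ge\alpha$, for a given $\alpha<\delta$;
\item $\sigma$ takes the value $n$ at least $m$ times, for given $n$ and $m$;
\item $(s,\sigma)$ is good for $(Z,\tau,k)$ or has no such extension, for given $Z\in\A_\delta$, $\tau$ and $k$.
\end{enumerate}
For (i), extend $s$ to a high enough $s'$, and extend $\sigma$ consistently with $f_s$ beyond the finitely many failures of $f_s\subseteq f_{s'}$. For (ii), use that $o_s$ is infinite.

For each $s\in S_{<\delta}$ choose a sequence of successive extensions $(s_n,\sigma_n)$ of $(s,\emptyset)$ meeting all these sets, and let $g=\bigcup_n\sigma_n$. On top of the branch generated by the $s_n$, place new nodes $u_\tau$ $(\tau\in3^{<\N})$ with $f_{u_\tau}=\pi_\tau\circ g$. Then
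\begin{equation}\label{e:promise}
f_{s_n}\res[|\sigma_n|,\infty)\subseteq g\cap f_{u_\tau}\quad\text{for all $n$ and $\tau$}.
\end{equation}
Also $o_{u_\tau}=g^{-1}(3+|\tau|)$ is infinite, and (S2) holds with $(u_\tau)^j=u_{\tau\cat j}$. So the recursion produces a labelled tree $S$.

Let $Z\subseteq S$, and let $M$ be a submodel containing $Z$, the labelled tree and the $\diamondsuit^*$ sequence. We show that $\delta=M\cap\oone$ reflects $Z$. Note that $Z\cap M=Z\cap S_{<\delta}\in\A_\delta$. Let $t\in Z$ have height at least $\delta$. Write $u=t\res\delta$ as $u_\tau$, built from $(s_n,\sigma_n)$ and $g$ as above, and put $k=\rho(t,u)$. Choose $n$ such that $(s_n,\sigma_n)$ satisfies (iii) for $(Z\cap M,\tau,k)$.

Take $m\ge|\sigma_n|$ with $f_{s_n}\res[m,\infty)\subseteq f_t$. By elementarity there is $r\in Z\cap M$ with
\[
r\ge s_n,\qquad f_r\res m=f_t\res m,\qquad f_{s_n}\res[m,\infty)\subseteq f_r.
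\]
By \eqref{e:promise}, $(r,g\res m)$ extends $(s_n,\sigma_n)$. It is good because $\rho(t,u)=k$. So $(s_n,\sigma_n)$ is itself good, and \eqref{e:promise} gives $\rho(s_n,u)\le k$. Thus $s_n\in Z\cap D_\delta(t)$.
\end{proof}

\subsection{Preservation}

Fix a reflecting tree $S$. All submodels below contain $S$ and its labels. Say that a ccc poset \emph{preserves} $S$ if it forces that $S$ is reflecting. By a density argument this holds provided that, for every name $\dot Z$ for a subset of $S$, club many $\delta$ have the following property:
\begin{equation}\label{e:pres}
\parbox{0.82\linewidth}{if $p\Vdash t\in\dot Z$ and $\hgt(t)\ge\delta$, then there are $s\in D_\delta(t)$ and $q$ compatible with $p$ such that $q\Vdash s\in\dot Z$.}
\end{equation}

\begin{lem}\label{l:iter}
Every $\sigma$-linked poset preserves $S$. So does every finite support iteration whose iterands are forced to have the ccc and to preserve $S$.
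\end{lem}
\begin{proof}
Let a poset be the union of linked sets $L_n$, and let $Z_n$ consist of the nodes that some member of $L_n$ forces into $\dot Z$. Then \eqref{e:pres} holds for every $\delta$ that reflects all the $Z_n$.

For an iteration $(\Q_\xi:\xi\le\lambda)$ we use induction on $\lambda$. Only limit $\lambda$ needs an argument. Let $M$ be a submodel containing the iteration and $\dot Z$, put $\delta=M\cap\oone$, and let $p$ and $t$ be as in \eqref{e:pres}. Choose $\xi\in M\cap\lambda$ with $\supp(p)\cap\sup(M\cap\lambda)\subseteq\xi$. Let $\G\subseteq\Q_\xi$ be generic with $p\res\xi\in\G$. The set
\[
Z'=\{s\in S:q\Vdash s\in\dot Z\text{ for some $q\in\Q_\lambda$ with }q\res\xi\in\G\}
\]
belongs to $M[\G]$ and contains $t$. By the ccc, $M[\G]\cap V=M$, so the induction hypothesis gives $s\in Z'\cap D_\delta(t)$. Since $s\in M$, it has a witness $q\in M[\G]\cap V=M$. Then $\supp(q)\subseteq M$, so the supports of $p$ and $q$ are disjoint from $\xi$ on. As $p\res\xi$ and $q\res\xi$ are compatible, so are $p$ and $q$.
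\end{proof}

The next poset is a version of Todor\v cevi\'c's \cite[Theorem~4.4]{To}, and Claim~\ref{c:1} is the usual argument for its chain condition. The new point is to choose the vertices so sparsely that those of index at least $\delta$ are generic over all the sets $D_\delta(t)$ and all the guesses at $\delta$.

\begin{lem}\label{l:clique}
Assume $\diamondsuit^*$. Let $H$ be an open graph, and suppose that $X\subseteq2^\N$ is not countably chromatic. Then some ccc poset of size $\aleph_1$ preserves $S$ and adds an uncountable clique in $X$.
\end{lem}
\begin{proof}
Fix a bijection $h:\oone\to S\times\oone^{<\N}$. Recursively choose increasing submodels $N_\xi$ and points $y_\xi\in X$, for $\xi<\oone$, such that
\begin{enumerate}[(i)]
\item $H$, $h$, $\xi$, $\A_\xi$ and $(y_\eta:\eta<\xi)$ belong to $N_\xi$;
\item $y_\xi$ lies in no independent set that belongs to $N_\xi$.
\end{enumerate}
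The $y_\xi$ are distinct, since singletons are independent. Let $\Q$ consist of the finite $p\subseteq\oone$ for which $\{y_\xi:\xi\in p\}$ is a clique, ordered by reverse inclusion. For $\bar\xi\in\oone^n$ write $y_{\bar\xi}=(y_{\xi_i}:i<n)$.

\begin{claim}\label{c:1}
Let $\delta\le\xi_0<\dots<\xi_{n-1}$, and let $C\in N_\delta$ be a subset of $(2^\N)^n$ containing $y_{\bar\xi}$. Then there is $\bar z\in C$ with $(y_{\xi_i},z_i)\in H$ for all $i<n$.
\end{claim}
\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. Put $y=y_{\xi_{n-1}}$. The section $L=\{z:(y_{\xi_0},\dots,y_{\xi_{n-2}},z)\in C\}$ belongs to $N_{\xi_{n-1}}$ and contains $y$. The points of $L$ with no neighbor in $L$ form an independent set, so by (ii), $y$ has a neighbor in $L$. Choose a clopen set $U$ meeting $L$ with $\{y\}\times U\subseteq H$. Now apply the induction hypothesis to $\{\bar z:\bar z\cat z\in C\text{ for some }z\in U\}\in N_\delta$.
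\end{proof}

\begin{claim}\label{c:2}
Let $\varGamma\subseteq S\times\Q$. Let $M$ be a submodel containing $\varGamma$, $H$, $h$, $(y_\xi:\xi<\oone)$ and the $\diamondsuit^*$ sequence, and put $\delta=M\cap\oone$. If $(t,p)\in\varGamma$ and $\hgt(t)\ge\delta$, then there is $(s,q)\in\varGamma\cap M$ with $s\in D_\delta(t)$ and $q$ compatible with $p$.
\end{claim}
\begin{proof}
Put $r=p\cap\delta$ and $p\setminus\delta=\{\xi_0<\dots<\xi_{n-1}\}$. Choose clopen sets $U_i\ni y_{\xi_i}$ with $U_i\times U_j\subseteq H$ for $i\ne j$. The set
\[
W=\{(s,\bar\eta)\in S\times\oone^n:(s,r\cup\ran\bar\eta)\in\varGamma\text{ and }y_{\eta_i}\in U_i\text{ for all }i<n\}
\]
belongs to $M$ and contains $(t,\bar\xi)$. We have $h^{-1}[W]\cap\delta\in\A_\delta\subseteq N_\delta$, and the image of this set under $h$ is $W\cap M$. Thus $W\cap M\in N_\delta$. Also $D_\delta(t)\in N_\delta$, because level $\delta$ of $S$ is contained in $N_\delta$. Hence $N_\delta$ contains the closure $C$ of
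\[
C_0=\{y_{\bar\eta}:(s,\bar\eta)\in W\cap M\text{ for some }s\in D_\delta(t)\}.
\]

We check that $y_{\bar\xi}\in C$. Given a clopen neighborhood $U$ of $y_{\bar\xi}$, the set
\[
Z=\{s:(s,\bar\eta)\in W\text{ for some $\bar\eta$ with }y_{\bar\eta}\in U\}
\]
belongs to $M$ and contains $t$. So there is $s\in Z\cap D_\delta(t)$. Since $s\in M$, it has a witness $\bar\eta$ in $M$, and therefore $U$ meets $C_0$.

By Claim~\ref{c:1} and the openness of $H$, there is $(s,\bar\eta)\in W\cap M$ with $s\in D_\delta(t)$ and $(y_{\xi_i},y_{\eta_i})\in H$ for all $i$. For $i\ne j$ we have $(y_{\xi_i},y_{\eta_j})\in U_i\times U_j\subseteq H$. So $q=r\cup\ran\bar\eta$ is compatible with $p$.
\end{proof}

If $L\subseteq\Q$ is an antichain, Claim~\ref{c:2} with $\varGamma=S\times L$ shows that $L\subseteq M$. So $\Q$ has the ccc. The same claim with $\varGamma=\{(s,q):q\Vdash s\in\dot Z\}$ gives \eqref{e:pres}. Finally, restrict $\Q$ below a condition forcing that the generic clique is uncountable.
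\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}

We first recall that a ccc poset of size $\aleph_1$ preserves $\diamondsuit^*$. Take the poset to be a subset of $\oone$, and for a name $\dot Z$ for a subset of $\oone$ put $W=\{(\alpha,p):p\Vdash\alpha\in\dot Z\}$. For club many $\delta$, each statement $\alpha\in\dot Z$ with $\alpha<\delta$ is decided by a maximal antichain contained in $\delta$. For these $\delta$, the set $Z\cap\delta$ is computed from the generic filter and $W\cap(\delta\times\delta)$. So it suffices to guess $W$.

Start from $V=L$, where GCH, $\diamondsuit^*$, and $\diamondsuit$ on $\{\alpha<\omega_2:\operatorname{cf}\alpha=\oone\}$ all hold. Let $S$ be given by Lemma~\ref{l:tree}. We define a finite support iteration $(\Q_\alpha:\alpha\le\omega_2)$ of ccc posets on subsets of $\oone$ that preserve $S$. We may take the conditions to be finite partial functions into $\oone$. Then for $\alpha<\omega_2$ the poset $\Q_\alpha$ has size at most $\aleph_1$, and so it forces $\diamondsuit^*$. By Lemma~\ref{l:iter}, $S$ is reflecting at every stage, including the last.

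At successor stages force with $\sigma$-linked posets, using the standard bookkeeping for $\ma_{\aleph_1}(\sigma\text{-linked})$. At a stage $\alpha$ of cofinality $\oone$, suppose that the $\diamondsuit$ sequence gives $\Q_\alpha$-names whose values are an open graph and a set that is not countably chromatic. Then force with the poset of Lemma~\ref{l:clique}. Otherwise do nothing. The final model $V_1$ satisfies $2^{\aleph_0}=\aleph_2$. It satisfies $\add(\mathcal N)=\aleph_2$ because amoeba forcing is $\sigma$-linked.

The verification of $\oca$ in $V_1$ is the usual one. Suppose that $p$ forces that $\dot X$ is not countably chromatic for the open graph $\dot H$. Let $\dot X_\alpha$ be the set of pairs $(\dot x,q)$ such that $\dot x$ is a nice $\Q_\alpha$-name for a real, $q\in\Q_\alpha$, and $q$ forces $\dot x\in\dot X$ in $\Q_{\omega_2}$. These sets have size at most $\aleph_1$, increase with $\alpha$, and are continuous at cofinality $\oone$. By closing off, all $\alpha$ of cofinality $\oone$ in some club satisfy:
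\begin{enumerate}[(i)]
\item $p\in\Q_\alpha$, and $\dot H$ is coded by a $\Q_\alpha$-name;
\item for every $q\le p$ in $\Q_\alpha$ and every $\Q_\alpha$-name for a sequence of closed $\dot H$-independent sets, there is $(\dot x,q')\in\dot X_\alpha$ such that $q'\le q$ forces $\dot x$ to lie outside all these sets.
\end{enumerate}
For these $\alpha$, the condition $p$ forces in $\Q_\alpha$ that $\dot X_\alpha$ is not countably chromatic. The $\diamondsuit$ sequence gives $(\dot H,\dot X_\alpha)$ at one of them, and an uncountable clique in $X$ is added there.

Now force with $S$ over $V_1$. By Lemma~\ref{l:generic}, $S$ is Souslin and adds the required gap. It adds no reals, and every new set of $\aleph_1$ Borel codes is covered by an old one of the same size. So $\add(\mathcal N)=2^{\aleph_0}=\aleph_2$ still holds.

It remains to see that $\oca$ persists (cf.~\cite{Fa}). Every open graph in the extension is coded in $V_1$. Suppose that $s\in S$ forces that $\dot X$ is not countably chromatic for $H$. It forces that $\dot X$ is contained in
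\[
X'=\{x\in2^\N\cap V_1:t\Vdash x\in\dot X\text{ for some }t\ge s\}.
\]
So $X'$ is not countably chromatic in $V_1$, and it contains a clique $\{x_\xi:\xi<\oone\}$ of size $\aleph_1$. Choose $t_\xi\ge s$ forcing $x_\xi\in\dot X$. By the ccc, some extension of $s$ forces that $t_\xi$ lies on the generic branch for uncountably many $\xi$. It therefore forces that $\dot X$ contains an uncountable clique.\qed

\section{The pseudointersection number}

\subsection{Two orientations}

The standard poset for forcing Hausdorff's condition (cf.~\cite[\S4]{BC}) turns out to be $\sigma$-centered in the presence of \eqref{e:T}.

\begin{lem}\label{l:centered}
Let $(a_\alpha:\alpha<\oone)$ and $(b_\alpha:\alpha<\oone)$ be $\subseteq^*$-nondecreasing sequences satisfying \eqref{e:T}, with $a_\alpha\cap b_\alpha=\emptyset$ for all $\alpha$. Then a $\sigma$-centered poset adds an uncountable $X$ satisfying \eqref{e:H}. If $\p>\aleph_1$, such an $X$ exists.
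\end{lem}
\begin{proof}
Conditions are pairs $(F,k)$ with $F\subseteq\oone$ finite and $k\in\N$. Let $(F',k')\le(F,k)$ if $F'\supseteq F$, $k'\ge k$, and
\[
a_\alpha\cap b_\beta\nsubseteq k\quad\text{whenever $\alpha\in F'\setminus F$, $\beta\in F$ and $\alpha<\beta$}.
\]
One can always increase $k$, or add an ordinal above $F$. For a filter meeting the corresponding $\aleph_1$ dense sets, the union of the first coordinates is uncountable and satisfies \eqref{e:H}. By Bell's theorem \cite{Be}, $\p>\aleph_1$ is equivalent to $\ma_{\aleph_1}(\sigma\text{-centered})$. So it remains to prove that the poset is $\sigma$-centered.

Given $(F,k)$ with $F=\{\alpha_0<\dots<\alpha_{n-1}\}$, choose $l\ge k$ such that $a_{\alpha_i}\setminus l\subseteq a_{\alpha_j}$ and $b_{\alpha_i}\setminus l\subseteq b_{\alpha_j}$ for $i\le j$. The \emph{type} of the condition consists of $k$, $l$ and $(a_{\alpha_i}\cap l,b_{\alpha_i}\cap l:i<n)$. There are countably many types.

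Let $(F',k)$ have the same type, where $F'=\{\alpha'_0<\dots<\alpha'_{n-1}\}$, and suppose that $\alpha'_j\notin F$ and $\alpha'_j<\alpha_i$. Put $m=\min(i,j)$. Then $\alpha'_m\ne\alpha_m$: if $m=j$ this is because $\alpha'_j\notin F$, and if $m=i$ it is because $\alpha'_i\le\alpha'_j<\alpha_i$. By \eqref{e:T} there is a point in $a_{\alpha'_m}\cap b_{\alpha_m}$. It is at least $l$, since $a_{\alpha'_m}\cap l=a_{\alpha_m}\cap l$. So it lies in $(a_{\alpha'_j}\cap b_{\alpha_i})\setminus k$. It follows that finitely many conditions $(F_e,k)$ of one type have the common extension $(\bigcup_eF_e,k)$.
\end{proof}

The next lemma is a two-sided form of the familiar application of $\oca$ to gaps \cite[\S8]{To}.

\begin{lem}[$\oca$]\label{l:oca}
Let $\V$ be a family of pairs of disjoint subsets of $\N$ that is $\sigma$-directed under coordinatewise $\subseteq^*$ and is not interpolated by any one set. There is an uncountable $\V'\subseteq\V$ such that $a\cap b'\ne\emptyset$ for all distinct $(a,b),(a',b')\in\V'$. In particular, every gap has both orientations.
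\end{lem}
\begin{proof}
The pairs of disjoint sets form a Cantor space. Join $(a,b)$ to $(a',b')$ if both $a\cap b'$ and $a'\cap b$ are nonempty. This is an open graph. The noncofinal subsets of $\V$ form a $\sigma$-ideal, so it suffices to find an edge in each cofinal $\W\subseteq\V$.

For cofinal $\W$ let $A(\W)$ be the set of $i$ such that $\{(a,b)\in\W:i\in a\}$ is cofinal, and define $B(\W)$ likewise from the second coordinates. Apart from a noncofinal set, all $(a,b)\in\W$ satisfy $a\subseteq A(\W)$ and $b\subseteq B(\W)$. Hence $a\subseteq^*A(\W)$ and $b\subseteq^*B(\W)$ for all $(a,b)\in\V$. As $\V$ is not interpolated, $A(\W)\cap B(\W')\ne\emptyset$ for all cofinal $\W$ and $\W'$.

Given a cofinal $\W$, pick $i\in A(\W)\cap B(\W)$. Put $\W_0=\{(a,b)\in\W:i\in a\}$ and $\W_1=\{(a,b)\in\W:i\in b\}$, and pick $j\in A(\W_1)\cap B(\W_0)$. There are $(a,b)\in\W_0$ with $j\in b$ and $(a',b')\in\W_1$ with $j\in a'$, and these two pairs are joined.
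\end{proof}

\subsection{Proof of Theorem~\ref{t:D}}

Suppose that a gap has both orientations. Its restriction to a witness of left orientation is an equivalent gap, and so is still right-oriented. Restricting again, we obtain \eqref{e:T}, and Lemma~\ref{l:centered} shows that the gap is Hausdorff. Under $\oca$ this applies to every gap, by Lemma~\ref{l:oca}.

Now assume $\oca$ and let $(a_\alpha:\alpha<\oone)$ be a tower. Let $\mathcal J$ be the ideal of sets almost disjoint from every $a_\alpha$. It is $\sigma$-directed under $\subseteq^*$. Indeed, given $b_n\in\mathcal J$, the inequality $\mathfrak b\ge\p>\aleph_1$ provides $f$ such that, for each $\alpha$, we have $a_\alpha\cap b_n\subseteq f(n)$ for all large $n$. Then $\bigcup_n(b_n\setminus f(n))\in\mathcal J$. So
\[
\V=\{(a_\alpha,b):\alpha<\oone,\ b\in\mathcal J,\ a_\alpha\cap b=\emptyset\}
\]
is $\sigma$-directed. If $c$ almost contains every $a_\alpha$, then the sets $c\setminus a_\alpha$ are infinite and $\subseteq^*$-decreasing. They have an infinite pseudointersection, which lies in $\mathcal J$ and is almost contained in $c$. Thus no set interpolates $\V$.

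Let $\V'$ be given by Lemma~\ref{l:oca}. Its members have distinct first coordinates, so it can be listed as $(a_{\alpha_\xi},b_\xi:\xi<\oone)$ with $\alpha_\xi$ strictly increasing. Recursively enlarge each $b_\xi$ within $\mathcal J$, keeping it disjoint from $a_{\alpha_\xi}$, so that it almost contains all the earlier ones. This preserves \eqref{e:T}. Lemma~\ref{l:centered} now gives an uncountable set satisfying \eqref{e:H} for this sequence. Since $a_{\alpha_\xi}\cap b_\eta\subseteq a_{\alpha_\xi}\setminus a_{\alpha_\eta}$, the tower is Hausdorff.\qed

\end{document}
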